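\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\NC}{\mathcal{NC}}
\newcommand{\M}{\mathcal{M}}

\begin{document}
\title{Conditionally monotone independence: Short proofs of associativity
and the moment-cumulant formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Hasebe's theorem that the conditionally monotone
product is associative, for arbitrary algebras and arbitrary linear
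functionals. The product is characterized by one factorization rule for
centered elements, and associativity follows by substituting this rule into
itself. The associativity of the monotone product is a special case and is
not assumed. We also derive the moment-cumulant formula directly from the
definition of the cumulants, by removing the outer block of an irreducible
non-crossing partition.
\end{abstract}

\section{Introduction}
A notion of independence in non-commutative probability comes from a rule for
forming products of linear functionals. The rule has to be associative if
independent variables are to be regrouped at will. The conditionally (c- for
short) free product of Bo\.zejko, Leinert and Speicher \cite{BLS,BS} is an
associative rule for pairs of functionals. Franz \cite{Fra2} showed that
Muraki's monotone product \cite{Mur} is a special case of it. This
specialization cannot be iterated, so monotone associativity needs a proof of
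its own \cite{Fra1}. Hasebe \cite{Has1} introduced the c-monotone product,
which contains the monotone and Boolean products in a way that can be
iterated. The main theorem behind this notion of independence is that the
c-monotone product is associative \cite[Theorem 3.7]{Has1}.

The original proof first obtains three rules for mixed moments from an
expansion over subsets. It then runs an induction on the number of letters
from the third algebra, expanding both bracketings and matching the terms in
two main cases, with boundary cases set aside. The associativity of the
monotone product is taken as known. Popa \cite{Pop} extended the theorem to
bimodule maps by appeal to the same computation. Later approaches place the
product in a larger structure. There are operator models on a product of
Hilbert spaces \cite{Pop} and on tensor products of algebras with adjoined
projections \cite{Len}. Associativity follows from that of a more general
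product of triples of functionals \cite{Has2}. Celestino and Ebrahimi-Fard
\cite{CE} describe the c-monotone convolution as an associative operation on
pairs of characters of a Hopf algebra, and treat the cumulants in that
framework.

In Section \ref{sec:ind} we prove associativity from the definition. The
product is determined by the rule that a moment factorizes at a centered
element of the second algebra (Lemma \ref{lem:cut}). The key observation is
that a centered element of the third algebra, multiplied by the adjacent
letters from the second and third algebras, is again centered. The rule can
therefore be applied twice, and this proves the theorem
(Theorem \ref{thm:assoc}). Only one bracketing is evaluated, and there are no
terms to match, no separate cases and no auxiliary structure. Centering itself
is the standard device of free and c-free probability, and is used in
\cite{Has1,Has2}. The grouping of adjacent letters also occurs in \cite{Has1},
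and empty words are used in \cite{Len} to merge the three moment rules. What we
add is the reduction of the whole theorem to the observation above.

In Section \ref{sec:cum} we prove the other principal result of \cite{Has1},
the moment-cumulant formula \cite[Theorem 4.7]{Has1}. Its original proof
passes from the defining differential equation to a semigroup identity, then
to a partial differential equation, and ends with a two-case induction that
removes the highest block. If one removes the outer block instead, one arrives
at the defining equation at once. This adapts to two functionals a
decomposition known for one; see \cite[Section 3]{AHLV} and
\cite[Section 6.2]{Jek}.

The limit theorems of \cite{Has1} and its results on infinite divisibility
and deformed convolutions are not treated here.

\section{Preliminaries}
\subsection{Algebras and words}
Algebras are complex and associative, and need not have a unit. We write
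$\widetilde{\A}=\C1\oplus\A$ for the unitization of $\A$. Every linear
functional $\varphi$ on $\A$ is extended to $\widetilde{\A}$ by
$\varphi(1)=1$. No positivity is assumed.

We write $\A_1\sqcup\cdots\sqcup\A_n$ for the free product without
identification of units. Its unitization is the unital free product of the
$\widetilde{\A}_i$. It is spanned by \emph{words}, that is, by products of
\emph{letters} from the $\A_i$ in which adjacent letters come from different
algebras. The empty word $1$ is always allowed.

\subsection{Monotone and conditionally free products}
The monotone product of functionals $\psi_i$ on $\A_i$ $(i=1,2)$ is the
functional on $\A_1\sqcup\A_2$ given by
\begin{equation}\label{eq:mono}
(\psi_1\rhd\psi_2)(b_0a_1b_1\cdots a_nb_n)
=\psi_1(a_1\cdots a_n)\prod_{k=0}^n\psi_2(b_k)
\end{equation}
for $a_k\in\A_1$ and $b_k\in\widetilde{\A}_2$.

Let $\varphi_i,\theta_i$ be unital functionals on unital algebras $\B_i$
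$(i=1,2)$. The unital free product of $\B_1$ and $\B_2$ is the direct sum of
$\C1$ and the alternating tensor products of $\ker\theta_1$ and
$\ker\theta_2$. Hence it carries exactly one functional $\varphi$ that extends
$\varphi_1,\varphi_2$ and satisfies
$\varphi(x_1\cdots x_n)=\varphi(x_1)\cdots\varphi(x_n)$ whenever the $x_k$ lie
alternately in these two kernels. This is the first component of the c-free
product \cite{BLS,BS}.

\subsection{Reciprocal Cauchy transform}
A \emph{distribution} $\mu$ is a sequence of complex moments $m_n(\mu)$,
$n\ge0$, with $m_0(\mu)=1$. Every probability measure with finite moments of
all orders gives one. We use the formal series
\[
G_\mu(z)=\sum_{n\ge0}m_n(\mu)z^{-n-1},\qquad
H_\mu(z)=\frac1{G_\mu(z)}\in z+\C[[z^{-1}]].
\]

\section{Conditionally monotone independence}\label{sec:ind}
For a triple $(\A,\varphi,\psi)$ consisting of an algebra and two linear
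functionals, put $\A^\circ=\{b\in\widetilde{\A}:\psi(b)=0\}$. The elements of
$\A^\circ$ are called \emph{centered}. Note that
$\widetilde{\A}=\C1\oplus\A^\circ$.

\begin{definition}[{\cite[Definition 3.1]{Has1}}]
The c-monotone product of two triples is
\[
(\A_1,\varphi_1,\psi_1)\rhd(\A_2,\varphi_2,\psi_2)
=(\A_1\sqcup\A_2,\ \varphi_1\rhd_{\psi_2}\varphi_2,\ \psi_1\rhd\psi_2),
\]
where $\varphi=\varphi_1\rhd_{\psi_2}\varphi_2$ is the c-free product for
$\B_i=\widetilde{\A}_i$, $\theta_1|_{\A_1}=0$ and $\theta_2=\psi_2$. In other
words, $\varphi$ is the unique extension of $\varphi_1$ and $\varphi_2$ such
that
\begin{equation}\label{eq:def}
\varphi(x_1\cdots x_n)=\varphi(x_1)\cdots\varphi(x_n)
\end{equation}
whenever the $x_k$ lie alternately in $\A_1$ and $\A_2^\circ$.
\end{definition}

\begin{lemma}\label{lem:cut}
The functional $\varphi=\varphi_1\rhd_{\psi_2}\varphi_2$ is the unique
extension of $\varphi_1$ and $\varphi_2$ such that
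\begin{equation}\label{eq:cut}
\varphi(ubv)=\varphi(u)\varphi(b)\varphi(v)
\end{equation}
whenever $b\in\A_2^\circ$, the word $u$ is empty or ends in $\A_1$, and the
word $v$ is empty or begins in $\A_1$. If $u$ or $v$ is empty, then
\eqref{eq:cut} holds for all $b\in\widetilde{\A}_2$.
\end{lemma}
\begin{proof}
Write each letter of $u$ from $\A_2$ as a centered element plus a scalar, and
expand. Letters from $\A_1$ that become adjacent multiply to an element of
$\A_1$. So $u$, if not empty, is a linear combination of products as in
\eqref{eq:def} that end in $\A_1$, and symmetrically for $v$. For such
products \eqref{eq:cut} follows from \eqref{eq:def}, and both sides of
\eqref{eq:cut} are linear in $u$ and in $v$. If $u$ or $v$ is empty, then
\eqref{eq:cut} is also true for $b=1$, hence for all $b\in\widetilde{\A}_2$.

For uniqueness, consider a word $ubv$ with a letter $b\in\A_2$. Applied to
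$b-\psi_2(b)1$, the rule \eqref{eq:cut} reads
\begin{equation}\label{eq:rec}
\varphi(ubv)=\big(\varphi_2(b)-\psi_2(b)\big)\varphi(u)\varphi(v)
+\psi_2(b)\varphi(uv).
\end{equation}
Each of $u$, $v$ and $uv$ has fewer letters from $\A_2$ than $ubv$, so
$\varphi$ is determined by its values on $\A_1$.
\end{proof}

For $u,b,v$ as in \eqref{eq:cut} with $b$ centered, formula \eqref{eq:mono}
gives
\begin{equation}\label{eq:zero}
(\psi_1\rhd\psi_2)(ubv)=0.
\end{equation}
Thus $\psi_1\rhd\psi_2$ satisfies \eqref{eq:cut}, both sides being zero, and
uniqueness recovers Franz's identity \cite{Fra2}
\begin{equation}\label{eq:franz}
\psi_1\rhd\psi_2=\psi_1\rhd_{\psi_2}\psi_2.
\end{equation}

\begin{theorem}\label{thm:assoc}
For any triples $(\A_i,\varphi_i,\psi_i)$, $i=1,2,3$, we have
\begin{align}
\varphi_1\rhd_{\psi_2\rhd\psi_3}(\varphi_2\rhd_{\psi_3}\varphi_3)
&=(\varphi_1\rhd_{\psi_2}\varphi_2)\rhd_{\psi_3}\varphi_3,\label{eq:first}\\
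\psi_1\rhd(\psi_2\rhd\psi_3)&=(\psi_1\rhd\psi_2)\rhd\psi_3\label{eq:second}
\end{align}
on $\A_1\sqcup\A_2\sqcup\A_3$. That is, the operation $\rhd$ on triples is
associative.
\end{theorem}
\begin{proof}
Let $\Phi$ be the left side of \eqref{eq:first}. We check that it has the
properties which, by Lemma \ref{lem:cut}, characterize the right side. It
extends each $\varphi_i$. It also extends $\varphi_1\rhd_{\psi_2}\varphi_2$,
by \eqref{eq:def} and the inclusion
$\A_2^\circ\subset(\A_2\sqcup\A_3)^\circ$. By linearity, it remains to show
that $\Phi(xcy)=\Phi(x)\Phi(c)\Phi(y)$ when $c\in\A_3^\circ$ and $x,y$ are
words in the three algebras, $x$ not ending and $y$ not beginning in $\A_3$.

Write $x=ub$ and $y=b'v$, where $b$ is the longest final segment of $x$, and
$b'$ the longest initial segment of $y$, with no letter from $\A_1$. Any of
$u,b,b',v$ may be empty. By \eqref{eq:zero} for the pair $(\A_2,\A_3)$, the
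element $bcb'$ is centered for $\psi_2\rhd\psi_3$. Therefore
\begin{align*}
\Phi(xcy)&=\Phi(u)\,\Phi(bcb')\,\Phi(v)\\
&=\Phi(u)\Phi(b)\,\Phi(c)\,\Phi(b')\Phi(v)\\
&=\Phi(x)\,\Phi(c)\,\Phi(y).
\end{align*}
The first equality is \eqref{eq:cut} for $(\A_1,\A_2\sqcup\A_3)$, the second
is \eqref{eq:cut} for $(\A_2,\A_3)$, and the third is the last assertion of
Lemma \ref{lem:cut} for $(\A_1,\A_2\sqcup\A_3)$. This proves
\eqref{eq:first}. By \eqref{eq:franz}, its special case $\varphi_i=\psi_i$ is
\eqref{eq:second}.
\end{proof}

The main theorem is now proved. We record two consequences of the method. The
first says that the factors of an iterated product are c-monotone independent
in the sense of \cite[Definition 3.8]{Has1}.

\begin{corollary}
Let $(\A,\varphi,\psi)$ be the c-monotone product of
$(\A_i,\varphi_i,\psi_i)$, $1\le i\le n$. Let $xcy$ be a word in which
$c\in\A_j$ and every letter adjacent to $c$ has index less than $j$. Then
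$\psi(xcy)=\psi(c)\psi(xy)$ and
\[
\varphi(xcy)=\big(\varphi(c)-\psi(c)\big)\varphi(x)\varphi(y)
+\psi(c)\varphi(xy).
\]
\end{corollary}
\begin{proof}
If $j=1$, then $x=y=1$ and the claim is trivial. Otherwise group the factors
with $i<j$ and those with $i\ge j$, and apply \eqref{eq:mono} and
\eqref{eq:rec} to these two groups.
\end{proof}

The second is the formula \cite[Proposition 3.3]{Has1} for the additive
convolution. Suppose that $a\in\A_1$ and $b\in\A_2$ have distributions
$(\mu_1,\nu_1)$ and $(\mu_2,\nu_2)$ under $(\varphi_1,\psi_1)$ and
$(\varphi_2,\psi_2)$. The pair of distributions of $a+b$ under the c-monotone
product $(\varphi,\psi)$ is denoted by $(\mu_1,\nu_1)\rhd(\mu_2,\nu_2)$.

\begin{proposition}\label{prop:conv}
If $(\mu,\nu)=(\mu_1,\nu_1)\rhd(\mu_2,\nu_2)$, then
\[
H_\mu=H_{\mu_1}\circ H_{\nu_2}+H_{\mu_2}-H_{\nu_2},\qquad
H_\nu=H_{\nu_1}\circ H_{\nu_2}.
\]
\end{proposition}
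\begin{proof}
We work with formal series in $z^{-1}$. Put $R=(z-b)^{-1}$,
$g=\psi(R)=G_{\nu_2}$, $h=\varphi(R)=G_{\mu_2}$, $T=a(1-ga)^{-1}$ and
$\tau=\varphi(T)$. Writing each interior $R$ as $g+(R-g)$ gives
\[
(z-a-b)^{-1}=R+\sum_{n\ge0}Ra(Ra)^nR
=R+\sum_{n\ge0}RT\big((R-g)T\big)^nR.
\]
The coefficients of $T$ lie in $\A_1$ and those of $R-g$ in $\A_2^\circ$. By
the last assertion of Lemma \ref{lem:cut} and by \eqref{eq:def},
\[
G_\mu=h+\frac{h^2\tau}{1-(h-g)\tau},\qquad\text{so}\qquad
H_\mu=\frac1h-\frac1g+\frac1{g(1+g\tau)}.
\]
Since $g(1+g\tau)=\varphi\big((g^{-1}-a)^{-1}\big)=G_{\mu_1}\circ H_{\nu_2}$,
this is the first formula. The second is the case $\varphi_i=\psi_i$.
\end{proof}

\section{Conditionally monotone cumulants}\label{sec:cum}
\subsection{Definition and power additivity}
For a complex sequence $p=(p_n)_{n\ge1}$ put
$A_p(z)=-\sum_{n\ge1}p_nz^{1-n}$. Given two sequences $p$ and $q$, consider
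the system
\begin{equation}\label{eq:ode}
H_t=z+\int_0^tA_p(F_s)\,ds,\qquad F_t=z+\int_0^tA_q(F_s)\,ds
\end{equation}
for $H_t,F_t\in z+\C[t][[z^{-1}]]$. The coefficient of $z^{1-n}$ in
$A_p(F_s)$ is $-p_n$ plus a polynomial in $p_1,\dots,p_{n-1}$ and in the
coefficients of $z^{1-j}$, $j<n$, in $F_s$. Comparing coefficients in order of
increasing $n$ therefore shows two things. First, \eqref{eq:ode} has exactly
one solution. Second, for any distributions $\mu,\nu$ there is exactly one
pair $(p,q)$ whose solution equals $(H_\mu,H_\nu)$ at $t=1$, and $q$ depends
only on $\nu$.

\begin{definition}\label{def:cum}
For this pair $(p,q)$, the numbers $r_n(\mu,\nu)=p_n$ are the c-monotone
cumulants of $(\mu,\nu)$, and $r_n(\nu)=q_n$ are the monotone cumulants
\cite{HS} of $\nu$.
\end{definition}

This is the definition in \cite[Section 4.1]{Has1}, with the differential
equations written in integral form. The next result ties the cumulants to the
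product. Its proof is essentially that of \cite[Theorem 4.4]{Has1}, and it is
not needed for the moment-cumulant formula.

\begin{proposition}
For all $n,N\ge1$, we have
$r_n\big((\mu,\nu)^{\rhd N}\big)=Nr_n(\mu,\nu)$.
\end{proposition}
\begin{proof}
Fix $s$. As functions of $t$, the pairs $(H_{t+s},F_{t+s})$ and
$(H_t\circ F_s+H_s-F_s,\ F_t\circ F_s)$ both solve \eqref{eq:ode} with the
initial value $(z,z)$ replaced by $(H_s,F_s)$. They agree by the same
comparison of coefficients. By Proposition \ref{prop:conv}, $(H_N,F_N)$ is
then the pair of reciprocal Cauchy transforms of $(\mu,\nu)^{\rhd N}$.
Finally, $(H_{Nt},F_{Nt})$ solves \eqref{eq:ode} for $(Np,Nq)$.
\end{proof}

\subsection{Moment-cumulant formula}
Let $\NC(n)$ be the set of non-crossing partitions of $\{1,\dots,n\}$, where
$\NC(0)$ consists of the empty partition. A block $V$ lies \emph{inside} a
block $W$ if $\min W<\min V$ and $\max V<\max W$. A block is \emph{inner} if
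it lies inside some block, and \emph{outer} otherwise. A nonempty partition is
\emph{irreducible} if $1$ and $n$ belong to the same block. The set $\M(n)$ of
\emph{monotone partitions} consists of the pairs $(\pi,\lambda)$, where
$\pi\in\NC(n)$ and $\lambda$ is a linear order on its blocks such that
$V>_\lambda W$ whenever $V$ lies inside $W$.

\begin{theorem}\label{thm:mc}
For all distributions $\mu,\nu$ and all $n\ge1$,
\begin{equation}\label{eq:mc}
m_n(\mu)=\sum_{(\pi,\lambda)\in\M(n)}\frac1{|\pi|!}
\prod_{\substack{V\in\pi\\ V\ \mathrm{outer}}}r_{|V|}(\mu,\nu)
\prod_{\substack{V\in\pi\\ V\ \mathrm{inner}}}r_{|V|}(\nu).
\end{equation}
\end{theorem}
\begin{proof}
Let $p,q$ be as in Definition \ref{def:cum}. For $\pi\in\NC(n)$ put
\[
w_p(\pi)=\prod_{V\ \mathrm{outer}}p_{|V|}\prod_{V\ \mathrm{inner}}q_{|V|}.
\]
Let $v_\pi(t)$ be the volume of the set of labelings $\ell\in[0,t]^\pi$ such
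that $\ell(V)<\ell(W)$ whenever $V$ lies inside $W$. Both quantities are $1$
for the empty partition. Ordering the blocks by decreasing label cuts this
set, up to a null set, into simplices of volume $t^{|\pi|}/|\pi|!$, one for
each $\lambda$ with $(\pi,\lambda)\in\M(n)$. So \eqref{eq:mc} says that
$G_\mu=\Gamma^p_1$, where
\[
\Gamma^p_t=\sum_{n\ge0}z^{-n-1}\sum_{\pi\in\NC(n)}v_\pi(t)w_p(\pi).
\]
Define $w_q$ and $\Gamma^q_t$ in the same way, with $p$ replaced by $q$.

Every non-crossing partition is uniquely a concatenation of irreducible ones,
and $v_\pi(t)w_p(\pi)$ is multiplicative under concatenation. Summing a
geometric series gives
\[
\frac1{\Gamma^p_t}=z-\sum_{n\ge1}z^{1-n}
\sum_{\substack{\pi\in\NC(n)\\ \text{irreducible}}}v_\pi(t)w_p(\pi).
\]
An irreducible $\pi\in\NC(n)$ consists of its outer block, of some size
$k\ge1$, and of arbitrary partitions $\sigma_j\in\NC(n_j)$, $n_j\ge0$, in the
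$k-1$ gaps of that block. Writing $s$ for the label of the outer block, we
have
\[
z^{1-n}=\prod_{j=1}^{k-1}z^{-n_j-1},\quad
w_p(\pi)=p_k\prod_{j=1}^{k-1}w_q(\sigma_j),\quad
v_\pi(t)=\int_0^t\prod_{j=1}^{k-1}v_{\sigma_j}(s)\,ds.
\]
Hence
\[
\frac1{\Gamma^p_t}=z-\int_0^t\sum_{k\ge1}p_k(\Gamma^q_s)^{k-1}\,ds
=z+\int_0^tA_p\Big(\frac1{\Gamma^q_s}\Big)ds.
\]
The same computation applies with $p$ replaced by $q$. Thus
$(1/\Gamma^p_t,1/\Gamma^q_t)$ is the solution of \eqref{eq:ode}, and $t=1$
gives $\Gamma^p_1=G_\mu$.
\end{proof}

\begin{example}
In $\NC(3)$ only $\pi=\{\{1,3\},\{2\}\}$ has an inner block, and
$v_\pi(1)=1/2$. Hence
\[
m_3(\mu)=r_3(\mu,\nu)+2r_2(\mu,\nu)r_1(\mu,\nu)
+\tfrac12r_2(\mu,\nu)r_1(\nu)+r_1(\mu,\nu)^3.
\]
\end{example}

\end{document}
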